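\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathbf i}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bo}{\partial\Omega}
\newcommand{\cO}{\overline\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Enforcing non-zero constraints in PDEs with $d+1$ frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many frequencies are needed for solutions of the Helmholtz equation to satisfy local non-zero constraints, such as a non-vanishing Jacobian. If the constraints hold at frequency zero, then almost any $d+1$ frequencies in a given interval suffice, with an a priori estimate, while $d$ frequencies may not. Sufficiency was known only for real analytic coefficients, and without an estimate. For determinant constraints we need only a H\"older continuous leading coefficient. A similar result holds for Maxwell's equations. We then study the assumption at frequency zero. In three dimensions, no finite family of boundary values works for all smooth anisotropic coefficients, whatever the frequencies. On the other hand, for any smooth coefficients, $d+1$ random boundary values and $d+1$ random frequencies work almost surely.
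\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d=2,3$, be a smooth bounded domain, and consider
\begin{equation}\label{eq:H}
\left\{\begin{array}{ll}
-\dv(a\nabla u^i_\om)-(\om^2\eps+\ii\om\sigma)u^i_\om=0&\text{in }\Omega,\\
u^i_\om=\ph_i&\text{on }\bo.
\end{array}\right.
\end{equation}
Reconstruction formulae in hybrid imaging divide by quantities built from the solutions, and these quantities must stay away from zero. The model case, with $d+1$ boundary values, concerns the three components of
\begin{equation}\label{eq:det}
\zeta_{\det}(u)=\Bigl(u^1,\ \det\begin{bmatrix}\nabla u^2&\cdots&\nabla u^{d+1}\end{bmatrix},\
\det\begin{bmatrix}u^1&\cdots&u^{d+1}\\ \nabla u^1&\cdots&\nabla u^{d+1}\end{bmatrix}\Bigr).
\end{equation}

At a fixed frequency, suitable $\ph_i$ can be obtained from complex geometric optics solutions or from the Runge approximation \cite{BU}, but they depend on the unknown coefficients. Generic \cite{AC22} or random \cite{A22} choices are possible if one accepts additional boundary values.

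Alberti \cite{A13,A15} proposed to keep the boundary values fixed and to let $\om$ vary in an interval $\A$. His main theorem \cite[Theorem 1]{A15} assumes that the constraints hold at $\om=0$. It states that a fine enough uniform sampling of $\A$ contains, for each point of the domain, a frequency at which they hold with an a priori lower bound. Two problems are left open in \cite[Section 5]{A15}.

The first is the number of frequencies. Alberti and Capdeboscq \cite{AC16} proved that an open and dense set of $(d+1)$-tuples works in compact subsets of $\Omega$, provided that the coefficients are real analytic. Their proof stratifies analytic varieties and gives no lower bound. Both papers ask whether analyticity can be relaxed.

The second is the assumption at $\om=0$. In three dimensions it can fail for any prescribed boundary values \cite{Cap,ABD}. It is suggested in \cite{A15} that high frequencies might replace it. In \cite{A16} it is removed for the constraint $\nabla u\ne0$, for generic boundary values and under a spectral hypothesis. The Jacobian is left open there.

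We address both problems.
\begin{itemize}
\item For $a\in C^{0,\alpha}$ and $\eps,\sigma\in L^\infty$, almost any $d+1$ frequencies enforce \eqref{eq:det} if it holds at $\om=0$. The tuples for which the lower bound $C$ fails have measure at most $LC^\gamma$, with $L,\gamma>0$ given a priori (Theorem~\ref{thm:main}). The number $d+1$ is optimal (Theorem~\ref{thm:opt}).
\item For any finite family of boundary values on a ball in $\R^3$, there are smooth coefficients for which all the solutions, at all frequencies, share a critical point (Theorem~\ref{thm:neg}). For random boundary values and smooth coefficients, no assumption at $\om=0$ is needed (Theorem~\ref{thm:rand}).
\item Four frequencies suffice for Maxwell's equations (Theorem~\ref{thm:max}), as conjectured in \cite[\S2.1]{A15M}.
\end{itemize}

Several ideas are borrowed. Analytic continuation from $\om=0$ comes from \cite{A13}. Dimension counts of Whitney type appear in \cite{SYC} and, in this subject, in \cite{AC22}. Passing to the last vanishing derivative is a classical way of studying zero sets, see \cite{Bar}. We also use the partitions of Birman and Solomyak \cite{BS}, the gain of regularity in harmonic coordinates (cf.\ \cite{OZ}), and first arrival times as in the boundary control method \cite{KKL}. Theorem~\ref{thm:neg} is in the spirit of Laugesen's example \cite{Lau}.

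Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the proofs. Applications are given in Section~\ref{sec:app} and the remaining questions in Section~\ref{sec:concl}. The results that we quote are collected in Appendix~\ref{sec:tools}.

\section{Main results}\label{sec:main}

\subsection{The Helmholtz equation}
The coefficients are real, $a=a^T$, and
\begin{equation}\label{eq:ell}
\Lambda^{-1}|\xi|^2\le\xi\cdot a\xi\le\Lambda|\xi|^2,\qquad\Lambda^{-1}\le\eps\le\Lambda,\qquad0\le\sigma\le\Lambda.
\end{equation}
Take an integer $\kappa\ge0$ and $\alpha\in(0,1)$. As in \cite{A15}, we assume
\begin{equation}\label{eq:reg}
\ph_i\in C^{\kappa,\alpha}(\cO)\cap H^1(\Omega),\qquad
a\in C^{\kappa-1,\alpha}(\cO),\ \ \eps,\sigma\in W^{\kappa-1,\infty}(\Omega)\ \text{ if }\kappa\ge1.
\end{equation}
If $\kappa=0$, we take $\alpha$ below the De Giorgi--Nash exponent. Let $D\subseteq\C$ be the set of frequencies at which \eqref{eq:H} is well posed. It contains $0$ and has discrete complement. The available frequencies form an interval $\A=[K_{min},K_{max}]\subseteq(0,M]$.

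A \emph{constraint} is a holomorphic map $\zeta\colon C^\kappa(\cO;\C)^b\to C(\cO;\C)^r$ such that $\|\zeta(u)\|\le c_\zeta(1+\|u\|^s)$ for some $c_\zeta>0$ and some integer $s\geq1$. We write
\[
\theta^j(x,\om)=\zeta^j(u^1_\om,\dots,u^b_\om)(x),\qquad j=1,\dots,r.
\]

\begin{defn}
Take $\Omega'\subseteq\Omega$, $C>0$ and a finite set $K\subseteq\A$. Following \cite{A15}, we call $K\times\{\ph_1,\dots,\ph_b\}$ \emph{$(\zeta,C)$-complete in $\Omega'$} if $\Omega'$ is covered by relatively open sets $\Omega'_\om$, $\om\in K\cap D$, such that $|\theta^j(\cdot,\om)|\ge C$ in $\Omega'_\om$ for all $j$.

We denote by $\E^n_C$ the set of $(\om_1,\dots,\om_n)\in\A^n$ for which $K=\{\om_1,\dots,\om_n\}$ does not have this property, and we set $\E^n_0=\bigcap_{C>0}\E^n_C$.
\end{defn}

\begin{defn}
The constraint $\zeta$ is \emph{pointwise} if each $\zeta^j(u)(x)$ is a polynomial of degree at most $s$ in the values $\partial^\beta u^i(x)$, $|\beta|\le\kappa$, with coefficients Lipschitz in $x$. It is \emph{invariant} if, in addition, $\kappa=1$ and $\zeta^j(u)=F^j(u,\nabla u)$ with
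\[
F^j(z,A\xi)=(\det A)^{k_j}F^j(z,\xi),\qquad A\in GL_d(\R),\ z\in\C^b,\ \xi\in\C^{d\times b},
\]
for some integers $k_j\ge0$.
\end{defn}

All the examples in \cite{A15} are pointwise, and $\zeta_{\det}$ is invariant. The assumption at frequency zero reads
\begin{equation}\label{eq:zero}
|\theta^j(x,0)|\ge C_0>0,\qquad x\in\Omega',\ j=1,\dots,r.
\end{equation}
The \emph{a priori data} are $\Omega$, $\Lambda$, $M$, $\kappa$, $\alpha$, $\zeta$, $C_0$ and the norms in \eqref{eq:reg}. When we assume that
\begin{equation}\label{eq:bdry}
\ph_1,\dots,\ph_b\in C^2(\cO)\qquad\text{or}\qquad\Omega'\Subset\Omega,
\end{equation}
they also include the norms $\|\ph_i\|_{C^2}$ or $\dist(\Omega',\bo)$, respectively.

\begin{thm}\label{thm:main}
Assume \eqref{eq:ell}, \eqref{eq:reg} and \eqref{eq:zero}, and let $\zeta$ be pointwise. Set $m=d$ if \eqref{eq:bdry} holds and either
\begin{enumerate}
\item[(a)] $\zeta$ is invariant, or
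\item[(b)] $\kappa=0$ and $d=2$.
\end{enumerate}
In all other cases set $m=d/\alpha$. For every integer $n>m$ there exist $L,\gamma>0$, depending only on $n$ and on the a priori data, such that
\[
|\E^n_C|\le LC^\gamma,\qquad C>0.
\]
Moreover, $\E^n_0$ is closed and has Hausdorff dimension at most $m$.
\end{thm}

Thus $n=d+1$ is allowed in cases (a) and (b), and for every pointwise constraint if $\alpha>d/(d+1)$. Condition \eqref{eq:zero} for $\zeta_{\det}$ is verified in the proof of \cite[Corollary 1]{A15}, and this gives the following consequence.

\begin{cor}\label{cor:det}
Assume \eqref{eq:ell} and $a\in C^{0,\alpha}(\cO)$. Suppose either that $d=2$, $\Omega$ is convex and $\Omega'\Subset\Omega$, or that $d=3$, $\Omega'=\Omega$ and $a$ is close enough in $C^{0,\alpha}$ to a constant matrix. If $\om_1,\dots,\om_{d+1}$ are drawn independently and uniformly from $\A$, then
\[
\{\om_1,\dots,\om_{d+1}\}\times\{1,x_1,\dots,x_d\}
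\]
is $(\zeta_{\det},C)$-complete in $\Omega'$ with probability at least $1-L|\A|^{-d-1}C^\gamma$. The constants $L,\gamma>0$ depend on the coefficients only through $\Lambda$, $\alpha$ and $\|a\|_{C^{0,\alpha}}$.
\end{cor}

The number $d+1$ cannot be lowered, even for constant coefficients.

\begin{thm}\label{thm:opt}
Let $\Omega$ be the unit ball, $a=1$ and $\sigma=0$, and let $\A$ be arbitrary. There exist a constant $\eps>0$, a polynomial $\ph_1$ and a subdomain $\Omega'\Subset\Omega$ with the following properties. Condition \eqref{eq:zero} holds for $\zeta_{\det}$ and $\{\ph_1,x_1,\dots,x_d\}$. For every $\om_1,\dots,\om_d\in\A$, the functions $u^1_{\om_1},\dots,u^1_{\om_d}$ have a common zero in $\Omega'$.
\end{thm}

In this example $\E^d_0=\A^d$. By repeating frequencies, we see that the bound on the dimension of $\E_0^n$ is attained as well.

\begin{rem}\label{rem:peano}
For general constraints, no number of frequencies depending only on $d$ suffices. Take $\sigma=0$, $\ph_1=1$, $x_0\in\Omega$ and $M^2$ below the first Dirichlet eigenvalue. Then $Y=\{u^1_\om(x_0):\om\in\A\}$ is a compact interval in $(1,\infty)$. Let $f\colon\cO\to Y^n$ be continuous with $f(\Omega)=Y^n$. The constraint $\zeta(u)(x)=\prod_{k=1}^n(u(x_0)-f_k(x))$ satisfies \eqref{eq:zero} in $\Omega$, but $\E^n_0=\A^n$.
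\end{rem}

For general constraints, the number of frequencies given by the proof in \cite{A15} grows like a power of $1/C_0$. It can be made logarithmic, and the sampling need not be uniform.

\begin{prop}\label{prop:log}
Assume \eqref{eq:ell}, \eqref{eq:reg} and \eqref{eq:zero}, and let $\zeta$ be any constraint. There is $c>0$, depending only on the a priori data other than $C_0$, such that any $n\ge c\,(1+\log^+(1/C_0))$ distinct frequencies in $\A$ give a $(\zeta,C)$-complete set in $\Omega'$. Here $C>0$ depends only on the a priori data, on $n$ and on the smallest gap between the frequencies.
\end{prop}

\subsection{The assumption at frequency zero}
In three dimensions, the closeness of $a$ to a constant cannot be dropped from Corollary~\ref{cor:det}, even if we change the boundary values or add finitely many more.

\begin{thm}\label{thm:neg}
Let $d=3$, let $\cO$ be diffeomorphic to a closed ball, and take any $\ph_1,\dots,\ph_b\in C^{1,\alpha}(\cO;\C)$. There exist $a,\eps\in C^\infty(\cO)$ satisfying \eqref{eq:ell} for some $\Lambda$, and $x_0\in\Omega$, such that, both for $\sigma=0$ and for $\sigma=\eps$,
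\[
\nabla u^i_\om(x_0)=0,\qquad i=1,\dots,b,\quad\om\in D.
\]
\end{thm}

The obstruction disappears for random boundary values. Let $e_k\in C^2(\cO;\R)$, $k\ge1$, have traces that span a dense subspace of $C(\bo;\R)$; for instance, take the monomials. Set
\begin{equation}\label{eq:rand}
\ph_i=\sum_{k\ge1}\xi_{ik}e_k,\qquad i=1,\dots,d+1,
\end{equation}
where the $\xi_{ik}$ are independent real random variables with densities, chosen so that the series converge almost surely in $C^2(\cO)$.

\begin{thm}\label{thm:rand}
Let $a,\eps,\sigma\in C^\infty(\cO)$ satisfy \eqref{eq:ell}. Take $\zeta=\zeta_{\det}$, and let the $\ph_i$ be given by \eqref{eq:rand}. Almost surely, the conclusions of Theorem~\ref{thm:main} hold with $m=d$ for every $\Omega'\Subset\Omega$, with $L$ and $\gamma$ now depending on the coefficients and on the $\ph_i$.

In particular, let $\om_1,\dots,\om_{d+1}$ be drawn uniformly from $\A$, independently of each other and of the $\ph_i$. Then, almost surely, $\{\om_k\}_k\times\{\ph_i\}_i$ is $(\zeta_{\det},C)$-complete in $\Omega'$ for some $C>0$.
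\end{thm}

\begin{rem}
The lower bound is again a priori, in probability. Fix $\Omega'$, $\delta>0$, $\Lambda$ and a family of coefficients bounded in every $C^k(\cO)$. Then a single $C>0$ works with probability at least $1-\delta$ for each member of the family. Otherwise, some sequence of members, converging in $C^\infty$, would fail with constants $C_l\to0$ and with probability greater than $\delta$. The limit is almost surely complete, and the solutions depend continuously on the coefficients. By dominated convergence the probabilities of failure tend to zero, a contradiction.
\end{rem}

\subsection{Maxwell's equations}
Let $d=3$ and let $\bo$ be simply connected. Consider
\begin{equation}\label{eq:M}
\left\{\begin{array}{ll}
\curl E^i_\om=\ii\om\mu H^i_\om,\quad\curl H^i_\om=(\sigma-\ii\om\eps)E^i_\om,\quad\dv(\mu H^i_\om)=0&\text{in }\Omega,\\
E^i_\om\times\nu=\ph_i\times\nu,\quad\mu H^i_\om\cdot\nu=0&\text{on }\bo.
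\end{array}\right.
\end{equation}
As in \cite{A15}, the matrices $\mu,\eps,\sigma$ are real, symmetric and uniformly elliptic, we have $\mu,\eps,\sigma,\ph_i\in W^{\kappa+1,p}(\Omega)$ for some $p>3$, and $\curl\ph_i\cdot\nu=0$ on $\bo$. These norms replace those in \eqref{eq:reg} among the a priori data. The definitions above apply with $(E^i_\om,H^i_\om)$ in place of $u^i_\om$.

\begin{thm}\label{thm:max}
If $\zeta$ is pointwise and \eqref{eq:zero} holds, then the conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:M} with $m=3$. In particular, almost any four frequencies suffice.
\end{thm}

\section{Non-zero constraints in PDEs}\label{sec:proofs}

\subsection{Families of holomorphic functions}
Let $\mathcal H^\beta_\infty(B)$ be the infimum of $\sum_l(\operatorname{diam}B_l)^\beta$ over all countable covers $\{B_l\}$ of $B$. We say that a family $\G$ of functions on $U$ \emph{has dimension $m$, with constant $L_0$,} if for every $\delta\in(0,1)$ it can be covered by at most $L_0\delta^{-m}$ sets of diameter at most $\delta$ in the supremum norm.

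The next result replaces the stratification of \cite{AC16}. Its point is that the multiplicities of the zeros affect only the exponent $\gamma$, and not the condition $\beta>m$.

\begin{prop}\label{prop:key}
Let $U\subseteq\C$ be a bounded domain and $I\subseteq U\cap\R$ a compact interval. Let $\G$ be a family of holomorphic functions on $U$ of dimension $m$, with constant $L_0$, such that
\[
\sup_U|g|\le1,\qquad\max_I|g|\ge c_0>0,\qquad g\in\G.
\]
For $t>0$ set
\[
B_t=\{(\om_1,\dots,\om_n)\in I^n:\max_k|g(\om_k)|\le t\text{ for some }g\in\G\}.
\]
For every $\beta>m$ we have $\mathcal H^\beta_\infty(B_t)\le Lt^\gamma$, where $L,\gamma>0$ depend only on $U$, $I$, $c_0$, $L_0$, $m$, $n$ and $\beta$.
\end{prop}

\begin{proof}
\emph{Step 1.} There exist $N\ge1$ and $c>0$, depending only on $U$, $I$ and $c_0$, such that
\begin{equation}\label{eq:order}
\max_{0\le j\le N}|g^{(j)}(\om)|\ge c,\qquad\om\in I,\ g\in\G.
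\end{equation}
Otherwise Montel's theorem would give a holomorphic function on $U$ with $\max_I|g|\ge c_0$ and a zero of infinite order. By Cauchy's estimates there is $A\ge1$ such that $\max_I|h^{(j)}|\le A\sup_U|h|$ for all holomorphic $h$ and all $j\le N+1$.

\emph{Step 2: a common scale.} Fix $\eta\in(0,1)$ such that
\[
\gamma_0:=\beta(1-\eta)-m-n\eta>0,
\]
and set $\delta_l=t^{\eta^l}$ for $0\le l\le nN+1$. It is enough to consider small $t$. We may therefore assume that $\delta_{nN+1}<c$ and that $A\delta_l\le\delta_l^\eta/2$ for $l\le nN$.

Take $(\om_k)_k\in B_t$ and a corresponding $g\in\G$. There are $nN$ numbers $|g^{(j)}(\om_k)|$ with $1\le j\le N$ and $1\le k\le n$. Hence one of the $nN+1$ disjoint intervals $(\delta_l,\delta_{l+1}]$ contains none of them. Write this interval as $(\delta,\delta^\eta]$. For each $k$ we have $|g(\om_k)|\le\delta$, and by \eqref{eq:order} there is a first derivative, of order at most $N$, whose modulus at $\om_k$ exceeds $\delta$. So there is $j_k\in\{0,\dots,N-1\}$ such that
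\[
|g^{(j_k)}(\om_k)|\le\delta,\qquad|g^{(j_k+1)}(\om_k)|>\delta^\eta.
\]

\emph{Step 3: the covering.} For each $\delta\in\{\delta_0,\dots,\delta_{nN}\}$ fix a $\delta$-net of $\G$ with at most $L_0\delta^{-m}$ elements. If $h$ is an element of the net within $\delta$ of $g$, then $\om_k$ belongs to $S(h,j_k)$, where
\[
S(h,j)=\{\om\in I:|h^{(j)}(\om)|\le2A\delta,\ |h^{(j+1)}(\om)|\ge\delta^\eta/2\}.
\]
Suppose that two points of $S(h,j)$ are at distance $\ell\le\delta^\eta/(2A)$. Taylor's formula gives
\[
4A\delta\ge\tfrac12\ell\delta^\eta-\tfrac12A\ell^2\ge\tfrac14\ell\delta^\eta,
\]
whence $\ell\le16A\delta^{1-\eta}$. Therefore $S(h,j)$ is a union of $O(\delta^{-\eta})$ sets of diameter $O(\delta^{1-\eta})$.

The set $B_t$ is covered by the products $\prod_kS(h,j_k)$, taken over all choices of $l$, $h$ and $(j_k)_k$. Consequently
\[
\mathcal H^\beta_\infty(B_t)\le C\sum_{l=0}^{nN}\delta_l^{-m}\,\delta_l^{-n\eta}\,\delta_l^{\beta(1-\eta)}\le C'\,t^{\gamma_0\eta^{nN}}.\qedhere
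\]
\end{proof}

Sobolev dependence on $x$ gives the same dimension as Lipschitz dependence.

\begin{lem}\label{lem:sob}
Let $U_1\subseteq\C$ be a bounded simply connected domain, $U\Subset U_1$ and $p>d$. Let $g\colon\cO\times U_1\to\C$ be continuous in $x$ and holomorphic in $\om$, with $\|g(\cdot,\om)\|_{W^{1,p}(\Omega)}\le1$ for all $\om$. Then $\{g(x,\cdot)|_U:x\in\cO\}$ has dimension $d$, with a constant depending only on $\Omega$, $p$, $U$ and $U_1$.
\end{lem}

\begin{proof}
By a conformal map, we may assume that $U_1$ is the unit disc and $U\subseteq B(0,\rho)$ with $\rho<1$. Write $g=\sum_kc_k(x)\om^k$. Cauchy's formula gives $\|c_k\|_{W^{1,p}}\le1$. Extend the $c_k$ to a cube $Q_0\supseteq\cO$ by a bounded extension operator. The measure $\lambda=\sum_k\rho^k|\nabla c_k|^p\,dx$ has bounded mass. If $x$ and $y$ lie in a dyadic subcube $Q$ of side $\ell$, the inequalities of Morrey and H\"older yield
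\[
\sup_U|g(x,\cdot)-g(y,\cdot)|\le C\ell^{1-d/p}\lambda(Q)^{1/p}.
\]
Call $Q$ large if the right-hand side exceeds $\delta$. The number of large cubes of generation $j$ is at most $C\min(2^{jd},2^{-j(p-d)}\delta^{-p})$. The sum of these numbers over $j$ is at most $C\delta^{-d}$. Subdivide $Q_0$ until no cube is large. Each of the final cubes is $Q_0$ or a child of a large cube, so there are at most $C\delta^{-d}$ of them.
\end{proof}

\subsection{The Helmholtz equation}
In this subsection, constants depend only on the a priori data. We first remove the poles in $\om$, in a way that covers all $\sigma\ge0$ at once.

\begin{lem}\label{lem:q}
There is an entire function $q$ with $q(0)=1$ and $D=\{q\ne0\}$ such that $v^i_\om=q(\om)u^i_\om$ extends to an entire function with values in $C^\kappa(\cO)$. Moreover,
\[
|q(\om)|+\|v^i_\om\|_{C^{\kappa,\alpha}(\cO)}\le C,\qquad|\om|\le4M.
\]
\end{lem}

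\begin{proof}
Let $G$ be the inverse of $-\dv(a\nabla\cdot)$ on $L^2(\Omega)$ with Dirichlet conditions. By the min-max principle its $l$-th eigenvalue is at most $Cl^{-2/d}$. Since $d\le3$, its Hilbert--Schmidt norm is bounded a priori.

Problem \eqref{eq:H} is equivalent to $(I-T_\om)u^i_\om=u^i_0$, where $T_\om f=G((\om^2\eps+\ii\om\sigma)f)$. Set $q(\om)=\det_2(I-T_\om)$. By (T1), the function $q$ and the $L^2$-valued functions $v^i_\om$ are entire, and they are bounded a priori for $|\om|\le4M$. The function $v^i_\om$ solves \eqref{eq:H} with boundary value $q(\om)\ph_i$, so (T2) gives the bound in $C^{\kappa,\alpha}$. Holomorphy in $L^2$ and local boundedness in $C^{\kappa,\alpha}$ imply holomorphy in $C^\kappa$.
\end{proof}

By the growth condition on $\zeta$, the functions $q^s\theta^j(x,\cdot)$ are locally bounded, hence entire. They are bounded a priori for $|\om|\le4M$. Define
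\[
g(x,\om)=\prod_{j=1}^rq(\om)^{s+1}\theta^j(x,\om).
\]
This function is entire in $\om$, vanishes for $\om\notin D$ and satisfies
\begin{equation}\label{eq:g}
|g(x,\om)|\le C_1\quad(|\om|\le4M),\qquad|g(x,0)|\ge C_0^r\quad(x\in\Omega'),
\end{equation}
with $C_1$ independent of $C_0$. The factors of $g$ and the function $q$ are bounded. Hence there is $c_1>0$ such that, for $\om\in\A$, the inequality $|g(x,\om)|>t$ implies $\om\in D$ and $\min_j|\theta^j(x,\om)|>c_1t$. The last inequality defines an open set of points $x$, and so
\begin{equation}\label{eq:incl}
\E^n_C\subseteq\{(\om_k)_k\in[0,M]^n:\max_k|g(x,\om_k)|\le C/c_1\text{ for some }x\in\Omega'\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Set $c_0=C_0^r/C_1$, and consider all holomorphic functions $h$ on $B(0,2M)$ with $|h|\le1$ and $|h(0)|\ge c_0$. If such an $h$ has $n$ distinct zeros in $[0,M]$, division by the Blaschke factors gives $c_0\le2^{-n}$. Take $n>\log_2(1/c_0)$. By Montel's theorem, $\max_k|h(\om_k)|$ is then bounded below, uniformly over these $h$ and over the $n$-tuples in $[0,M]$ whose gaps exceed a given number. Apply this to $h=g(x,\cdot)/C_1$ and use \eqref{eq:incl}.
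\end{proof}

When $a$ is only H\"older continuous, so are the gradients $\nabla u^i_\om$. The next lemma shows that this roughness is absorbed by a single change of variables, which does not depend on $\om$.

\begin{lem}\label{lem:coord}
Let $a\in C^{0,\alpha}(\cO)$. There is a $C^1$ diffeomorphism $\Phi$ of $\cO$, equal to the identity on $\bo$ and with $\|\Phi'-I\|_\infty\le1/2$, which has the following property. Let $v\in C^1(\cO)$ solve $\dv(a\nabla v)=f\in L^\infty(\Omega)$, and set $\tilde v=v\circ\Phi^{-1}$. Then
\[
\|\chi\tilde v\|_{W^{2,4}(\Omega)}\le C_\chi(\|f\|_\infty+\|v\|_{C^1}),\qquad\chi\in C^\infty_c(\Omega).
\]
If $v=\ph$ on $\bo$ with $\ph\in C^2(\cO)$, the same holds for $\chi=1$, with $\|\ph\|_{C^2}$ added on the right.
\end{lem}

\begin{proof}
Extend $a$ to $\R^d$ and mollify it at scale $\delta$. This gives $a_\delta$ with $\|a_\delta-a\|_{C^{0,\alpha/2}}\le C\delta^{\alpha/2}$ and $\|\nabla a_\delta\|_\infty\le C\delta^{\alpha-1}$. Let $\Phi_i$ solve
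\[
\dv(a\nabla\Phi_i)=\dv(a_\delta\mathbf e_i)\ \text{ in }\Omega,\qquad\Phi_i=x_i\ \text{ on }\bo.
\]
Then $\dv(a\nabla(\Phi_i-x_i))=\dv((a_\delta-a)\mathbf e_i)$, and (T2) gives $\|\Phi_i-x_i\|_{C^{1,\alpha/2}}\le C\delta^{\alpha/2}$. Fix $\delta$, depending only on the a priori data, so that $\|\Phi'-I\|_\infty\le1/2$. Extended by the identity outside $\Omega$, the map $\Phi$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a bi-Lipschitz bijection of $\R^d$, and it maps $\Omega$ onto itself.

Set
\[
\tilde a=\frac{\Phi'a\Phi'^T}{\det\Phi'}\circ\Phi^{-1},\qquad
\tilde f=\frac f{\det\Phi'}\circ\Phi^{-1},\qquad
B_i=\frac{\dv(a_\delta\mathbf e_i)}{\det\Phi'}\circ\Phi^{-1}.
\]
The matrix $\tilde a$ is uniformly elliptic and bounded in $C^{0,\alpha/2}$, and $B$ is bounded. Changing variables in the weak formulation gives $\dv(\tilde a\nabla\tilde v)=\tilde f$. Applied to $v=\Phi_i$, it gives $\dv(\tilde a\mathbf e_i)=B_i$. It follows that
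\begin{equation}\label{eq:nondiv}
\dv(\tilde a\nabla z)=\tilde a:\nabla^2z+B\cdot\nabla z,\qquad z\in W^{2,4}(\Omega).
\end{equation}
In particular, the function
\[
h:=\dv(\tilde a\nabla(\chi\tilde v))=\chi\tilde f+2\tilde a\nabla\chi\cdot\nabla\tilde v+\tilde v\dv(\tilde a\nabla\chi)
\]
is bounded. By (T3) there is $z\in W^{2,4}(\Omega)$ such that $\tilde a:\nabla^2z+B\cdot\nabla z=h$, with the same boundary value as $\chi\tilde v$, namely $0$ or $\ph$. By \eqref{eq:nondiv} and the uniqueness of weak solutions, $z=\chi\tilde v$. The estimate follows from (T3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I=[0,M]$, $U=B(0,2M)$ and $U_1=B(0,4M)$. Since $\zeta$ is pointwise of degree at most $s$, the function $g$ is a polynomial in $q$ and in the derivatives of the $v^i_\om$ up to order $\kappa$, with Lipschitz coefficients. We bound the dimension of $\G=\{g(x,\cdot)|_U:x\in\Omega'\}$.

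\emph{General case.} By Lemma~\ref{lem:q}, $g(\cdot,\om)$ is bounded in $C^{0,\alpha}(\cO)$ uniformly for $\om\in U$. Cutting $\Omega$ into cubes of side comparable to $\delta^{1/\alpha}$ shows that $\G$ has dimension $d/\alpha$.

In the two remaining cases, let $\chi=1$ if the $\ph_i$ are in $C^2(\cO)$. Otherwise take $\chi\in C^\infty_c(\Omega)$ equal to $1$ at all points whose distance from $\bo$ is at least $\frac13\dist(\Omega',\bo)$.

\emph{Case (b).} By (T2), $\chi v^i_\om$ is bounded in $W^{1,p}(\Omega)$ for some $p>2=d$, uniformly for $\om\in U_1$. Replacing $v^i_\om$ by $\chi v^i_\om$ does not change $g$ on $\Omega'$. Since $W^{1,p}$ is an algebra, Lemma~\ref{lem:sob} shows that $\G$ has dimension $d$.

\emph{Case (a).} Let $\tilde g$ be the polynomial defining $g$, evaluated at the functions $\chi\,(v^i_\om\circ\Phi^{-1})$. We have $\dist(\Phi(x),\bo)\ge\frac12\dist(x,\bo)$, so $\chi=1$ near $\Phi(\Omega')$. The invariance of $\zeta$ gives
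\[
g(x,\om)=(\det\Phi'(x))^{k_1+\dots+k_r}\,\tilde g(\Phi(x),\om),\qquad x\in\Omega',
\]
and $2^{-d}\le\det\Phi'\le2^d$. Hence \eqref{eq:g} and \eqref{eq:incl} hold for $\tilde g$ on $\Phi(\Omega')$, with different constants, and we may replace $\G$ by $\{\tilde g(y,\cdot)|_U:y\in\Phi(\Omega')\}$. By Lemmata~\ref{lem:q} and \ref{lem:coord}, $\tilde g(\cdot,\om)$ is bounded in $W^{1,4}(\Omega)$ uniformly for $\om\in U_1$. By Lemma~\ref{lem:sob}, this family has dimension $d$.

In every case, \eqref{eq:g} shows that a constant multiple of $\G$ satisfies the hypotheses of Proposition~\ref{prop:key}. By \eqref{eq:incl}, for every $\beta>m$ we obtain $\mathcal H^\beta_\infty(\E^n_C)\le LC^\gamma$. The choice $\beta=n$ bounds the Lebesgue measure. Letting $C\to0$ gives $\dim\E^n_0\le m$. Finally, $\om\mapsto\theta^j(\cdot,\om)$ is continuous from $D$ to $C(\cO)$, so the complement of $\E^n_0$ is open.
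\end{proof}

\begin{rem}\label{rem:nondeg}
Assumption \eqref{eq:zero} was used only through the inequality
\[
\inf_{x\in\Omega'}\ \max_{\om\in[0,M]}|g(x,\om)|>0.
\]
By compactness, this holds as soon as none of the functions $\theta^j(x,\cdot)$, $x\in\overline{\Omega'}$, vanishes identically.
\end{rem}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Write $\lambda=\eps\om^2$. Let $h$ be a harmonic polynomial, homogeneous of degree $l$. For small $\lambda$, the solution of $\Delta u+\lambda u=0$ with boundary value $h$ is
\[
h(x)\frac{f_l(\lambda|x|^2)}{f_l(\lambda)},\qquad f_l(z)=\sum_{k\ge0}\frac{(-z/4)^k}{k!\,(l+d/2)_k},
\]
where $(y)_k=y(y+1)\cdots(y+k-1)$. Take $x_0=\mathbf e_1/2$ and expand $f_l(\lambda/4)/f_l(\lambda)=\sum_k\gamma_k(l)\lambda^k$. As $l\to\infty$, we have $f_l(lz)\to e^{-z/4}$ locally uniformly, whence $l^k\gamma_k(l)\to(3/16)^k/k!$. The sequences $(l)_{l\ge1}$ and $(\gamma_k(l))_{l\ge1}$, $0\le k\le d$, have different orders of growth, so they are linearly independent. We can thus choose finitely supported real sequences $(c^j_l)_{l\ge1}$, $1\le j\le d$, such that for $0\le k\le d$
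\[
\sum_lc^1_l\,l=1,\qquad\sum_lc^1_l\gamma_k(l)=\delta_{kd},\qquad\sum_lc^j_l\gamma_k(l)=\delta_{k,j-1}\quad(j\ge2).
\]
Set
\[
\ph_1=\sum_lc^1_l\operatorname{Re}(2x_1+2\ii x_2)^l+\sum_{j=2}^d\sum_l\frac{c^j_l}{2l}\operatorname{Im}(2x_1+2\ii x_j)^l,
\]
and let $u(x,\lambda)=\sum_kw_k(x)\lambda^k$ be the corresponding solution. For $0\le k\le d$ we have
\[
w_k(x_0)=\delta_{kd},\qquad\partial_1w_0(x_0)=2,\qquad\partial_jw_k(x_0)=\delta_{k,j-1}\quad(j\ge2).
\]
So $(w_0,\dots,w_{d-1})$ vanishes at $x_0$, and its Jacobian matrix there is triangular and invertible.

Let $u[\lambda_1,\dots,\lambda_k](x)$ denote the divided differences of $u(x,\cdot)$. They are smooth in all variables, also when some nodes coincide, and they equal $w_{k-1}(x)$ when all the nodes are $0$. By the implicit function theorem, for small $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_d)$ the equations
\[
u[\lambda_1,\dots,\lambda_k](x)=0,\qquad k=1,\dots,d,
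\]
have a solution $x(\boldsymbol\lambda)$ that is continuous in $\boldsymbol\lambda$, with $x(0)=x_0$. Newton's interpolation formula gives
\[
u(x(\boldsymbol\lambda),\lambda)=u[\lambda_1,\dots,\lambda_d,\lambda](x(\boldsymbol\lambda))\prod_{k=1}^d(\lambda-\lambda_k).
\]
The first factor on the right is close to $w_d(x_0)=1$. Hence $u(x(\boldsymbol\lambda),\lambda_k)=0$ for all $k$, while $w_0(x(\boldsymbol\lambda))\ne0$ if all the $\lambda_k$ are non-zero.

For small $\eps$, the set $X=\{x(\eps\om_1^2,\dots,\eps\om_d^2):\om_k\in\A\}$ is compact, connected and close to $x_0$, and $w_0\ne0$ on $X$. At $\om=0$ we have $\zeta_{\det}=(w_0,\,1,\,w_0-x\cdot\nabla w_0)$, and the last component equals $-1$ at $x_0$. It remains to take for $\Omega'$ a small connected neighbourhood of $X$.
\end{proof}

\subsection{Fixed boundary values}
At the centre of a ball, the gradient of a solution depends only on the first moments of its boundary value, at every frequency. We cancel these moments by a diffeomorphism and a weight.

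\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $B$ be the unit ball and $\Psi_0\colon\overline B\to\cO$ a diffeomorphism. Let $f=(f_0,\dots,f_k)$, with $f_0=1$, be a basis of the real span of the functions $1$, $\operatorname{Re}\ph_i\circ\Psi_0$ and $\operatorname{Im}\ph_i\circ\Psi_0$ on $S^2$.

The set $\{z\otimes f(y):z,y\in S^2\}$ is symmetric about the origin and spans $V=\R^3\otimes\R^{k+1}$. So there are finitely many pairs $(z_l,y_l)$ such that $0$ is interior to the convex hull of the points $z_l\otimes f(y_l)$. This property survives small perturbations, so we may assume that the $z_l$ are distinct and that the $y_l$ are distinct. Since $S^2$ is connected and has dimension two, there is a diffeomorphism $h$ of $S^2$, isotopic to the identity, with $h(z_l)=y_l$ for all $l$. Use the isotopy to extend $h$ to a diffeomorphism of $\overline B$, and set $\Psi=\Psi_0\circ h$.

As $\rho$ ranges over the smooth positive functions on $S^2$, the vectors $\int_{S^2}\rho(z)\,z\otimes f(h(z))\,dz$ form a convex cone in $V$. Its closure contains all the points $z_l\otimes f(y_l)$, and hence equals $V$. A dense convex subset of $V$ is the whole of $V$. Thus there is a smooth $\rho>0$ such that
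\begin{equation}\label{eq:mom}
\int_{S^2}\rho(z)\,z\,dz=0,\qquad\int_{S^2}\rho(z)\ph_i(\Psi(z))\,z\,dz=0,\quad i=1,\dots,b.
\end{equation}
Extend $\rho$ harmonically to $\overline B$. Then $\rho>0$ and $\nabla\rho(0)=0$. Define
\[
a=\frac{\rho^2\,\Psi'\Psi'^T}{|\det\Psi'|}\circ\Psi^{-1},\qquad\eps=\frac{\rho^2}{|\det\Psi'|}\circ\Psi^{-1},\qquad x_0=\Psi(0).
\]
We have $\dv(\rho^2\nabla(v/\rho))=\rho\Delta v$ for every $v$. Therefore $u$ solves the equation in \eqref{eq:H} if and only if $v=\rho\cdot(u\circ\Psi)$ solves $\Delta v+\lambda v=0$ in $B$. Here $\lambda=\om^2$ if $\sigma=0$, and $\lambda=\om^2+\ii\om$ if $\sigma=\eps$.

Take $u=u^i_\om$ with $\om\in D$. Let $v_1$ be the projection of $v$, on each sphere centred at $0$, onto the spherical harmonics of degree one. It solves the same equation as $v$, and it vanishes on $S^2$ by \eqref{eq:mom}. By uniqueness, $v_1=0$. Hence $\nabla v(0)=\nabla v_1(0)=0$. Together with $\nabla\rho(0)=0$, this gives $\nabla u^i_\om(x_0)=0$.
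\end{proof}

\subsection{Random boundary values}
In this subsection the coefficients are smooth. We use the frequencies $\om=\ii\tau$ with $\operatorname{Re}\tau>0$, for which the operator in \eqref{eq:H} is
\[
L_\tau=-\dv(a\nabla\cdot)+\tau^2\eps+\tau\sigma.
\]
For $v\in H^1_0(\Omega)$ we have $\operatorname{Re}(\bar\tau\langle L_\tau v,v\rangle)\ge\Lambda^{-1}\operatorname{Re}\tau\,\|\nabla v\|_2^2$. Hence $\ii\tau\in D$, and the constants in the elliptic estimates for $L_\tau$ grow at most polynomially in $|\tau|$ on $\{\operatorname{Re}\tau\ge1\}$.

For $x\in\Omega$ define
\[
J_{x,\tau}\ph=(u(x),\nabla u(x)),\qquad\text{where }L_\tau u=0\text{ in }\Omega\text{ and }u=\ph\text{ on }\bo.
\]
For real $\tau$, this is a bounded linear map from $C(\bo;\R)$ to $\R^{d+1}$ that depends smoothly on $x$.

Let $\varrho$ be the distance on $\cO$ given by the metric $\eps a^{-1}$. We call $x\in\Omega$ \emph{central} if $\varrho(x,\cdot)$ is locally constant on $\bo$. The model is the centre of a ball.

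\begin{lem}\label{lem:central}
There are only finitely many central points.
\end{lem}

\begin{proof}
Let $x$ be central, $R=\varrho(x,\bo)$, and let $\Gamma$ be a component of $\bo$ containing a point nearest to $x$. Then every $y\in\Gamma$ is a nearest point, so the inward normal geodesic $\gamma_y$ reaches $x$ at time $R$. Let $x'$ be another central point with the same $\Gamma$, and suppose that $R'=\varrho(x',\bo)\ge R$. If $R'=R$, then $x'=x$. If $R'>R$, take $y\ne y'$ in $\Gamma$. The path $\gamma_y|_{[0,R]}$ followed by $\gamma_{y'}|_{[R,R']}$ is a shortest path from $\bo$ to $x'$. It therefore has no corner at $x$, which forces $y=y'$, a contradiction. So there is at most one central point for each component of $\bo$.
\end{proof}

Away from the central points, each new frequency can provide completely new information.

\begin{lem}\label{lem:indep}
Let $X\subseteq C^\infty(\bo;\R)$ be a subspace of finite codimension $k$. If $k=0$, or if $x$ is not central, then $J_{x,\tau}(X)=\R^{d+1}$ for some $\tau>0$.
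\end{lem}

\begin{proof}
Write $J_\tau=J_{x,\tau}$. By contradiction, suppose that $N:=\max_{\tau>0}\dim J_\tau(X)\le d$.

\emph{Step 1: a holomorphic annihilator.} Choose $\tau_0>0$, $\psi_1,\dots,\psi_N\in X$ and $z_{N+1},\dots,z_d\in\R^{d+1}$ such that the vectors $J_{\tau_0}\psi_l$ and $z_l$ are linearly independent. Define $p(\tau)=(p_0(\tau),p'(\tau))\in\C\times\C^d$ by
\[
p(\tau)\cdot z=e^{-\sqrt\tau}\det\begin{bmatrix}J_\tau\psi_1&\cdots&J_\tau\psi_N&z_{N+1}&\cdots&z_d&z\end{bmatrix}.
\]
The function $p$ is holomorphic in $\{\operatorname{Re}\tau>0\}$, and $p(\tau_0)\ne0$. It decays faster than any power of $|\tau|$ on $\{\operatorname{Re}\tau\ge1\}$. By the definition of $N$,
\begin{equation}\label{eq:ann}
p(\tau)\cdot J_\tau\ph=0,\qquad\ph\in X,
\end{equation}
for $\tau>0$, and hence for $\operatorname{Re}\tau>0$.

\emph{Step 2: a wave issuing from $x$.} The operator $L_\tau^{-1}$ maps $L^4(\Omega)$ into $C^1(\cO)$. By duality, the problem
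\[
L_\tau W_\tau=p_0(\tau)\delta_x-p'(\tau)\cdot\nabla\delta_x\ \text{ in }\Omega,\qquad W_\tau=0\ \text{ on }\bo,
\]
has a solution $W_\tau\in L^{4/3}(\Omega)$, which is holomorphic in $\tau$ and smooth in $\cO\setminus\{x\}$. Its norms in $L^{4/3}(\Omega)$ and in $C^l_{loc}(\cO\setminus\{x\})$ decay faster than any power of $|\tau|$ on $\{\operatorname{Re}\tau\ge1\}$. Green's formula gives
\begin{equation}\label{eq:green}
p(\tau)\cdot J_\tau\ph=-\int_{\bo}\ph\,a\nabla W_\tau\cdot\nu.
\end{equation}
Set
\[
(P(t),w(t))=\frac1{2\pi\ii}\int_{\operatorname{Re}\tau=1}e^{\tau t}\,(p(\tau),W_\tau)\,d\tau.
\]
The functions $P=(P_0,P')$ and $w$ are smooth in $t$ and vanish for $t\le0$, and $P\not\equiv0$. Moreover, $w(t)\in L^{4/3}(\Omega)$, the function $w$ is smooth away from $x$, and
\begin{equation}\label{eq:wave}
\eps\,\partial_t^2w+\sigma\,\partial_tw-\dv(a\nabla w)=P_0(t)\delta_x-P'(t)\cdot\nabla\delta_x,\qquad w|_{\bo}=0.
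\end{equation}
Define $c_\ph(t)=\int_{\bo}\ph\,a\nabla w(t)\cdot\nu$. By \eqref{eq:ann} and \eqref{eq:green}, we have $c_\ph\equiv0$ for every $\ph\in X$.

\emph{Step 3: first arrival times.} Let $t_0=\inf\operatorname{supp}P$. By the finite speed of propagation,
\begin{equation}\label{eq:speed}
w(t,y)=0\qquad\text{for }t<t_0+\varrho(x,y).
\end{equation}
Conversely, let $\Gamma\subseteq\bo$ be open and non-empty, and take $T>t_0+\varrho(x,\Gamma)$. We claim that $a\nabla w\cdot\nu$ does not vanish identically on $(-\infty,T)\times\Gamma$. If it did, (T4) would give $w(t,y)=0$ for $y\ne x$ and $t<T-\varrho(y,\Gamma)$. Then $w(t)$ would vanish almost everywhere in a neighbourhood of $x$ for all $t$ in a neighbourhood of $t_0$. By \eqref{eq:wave}, $P$ would vanish near $t_0$, which is false.

\emph{Step 4.} If $x$ is not central, then $\varrho(x,\cdot)$ takes infinitely many values on $\bo$. So under either hypothesis of the lemma it takes $k+1$ distinct values $R_0,\dots,R_k$. Choose $\delta>0$ so that the intervals $[R_l-\delta,R_l+\delta]$ are disjoint, and set
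\[
\Gamma_l=\{y\in\bo:|\varrho(x,y)-R_l|<\delta\}.
\]
By Step 3 there is $\phi_l\in C^\infty_c(\Gamma_l;\R)$ such that $c_{\phi_l}$ does not vanish identically on $(-\infty,t_0+R_l+\delta)$. By \eqref{eq:speed}, it vanishes on $(-\infty,t_0+R_l-\delta)$. The supports of $c_{\phi_0},\dots,c_{\phi_k}$ thus have different infima, and these functions are linearly independent. On the other hand, some non-trivial combination of $\phi_0,\dots,\phi_k$ belongs to $X$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
By Remark~\ref{rem:nondeg} and case (a) of Theorem~\ref{thm:main}, it is enough to show that, almost surely, none of the functions $\theta^j(x,\cdot)$, $x\in\Omega$, vanishes identically. The last assertion then follows from Fubini's theorem.

Suppose that $x_0$ is not central. Apply Lemma~\ref{lem:indep} $d+1$ times, each time taking for $X$ the common kernel of the maps already chosen. We obtain $\tau_1,\dots,\tau_{d+1}>0$ such that
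\[
\ph\longmapsto(J_{x,\tau_1}\ph,\dots,J_{x,\tau_{d+1}}\ph)\in(\R^{d+1})^{d+1}
\]
is onto for $x=x_0$. By density, it is onto on the span of $e_1,\dots,e_K$ for some $K$. By continuity, this remains true for $x$ in a neighbourhood $V$ of $x_0$.

Condition on the variables $\xi_{ik}$ with $k>K$, and let $\xi\in\R^{(d+1)K}$ collect the remaining ones. For $l=1,\dots,d+1$, let $Z_l(x,\xi)$ be the square matrix with columns $J_{x,\tau_l}\ph_1,\dots,J_{x,\tau_l}\ph_{d+1}$. The map $(Z_1,\dots,Z_{d+1})$ is a smooth submersion on $V\times\R^{(d+1)K}$. For each $j$ we have $\theta^j(x,\ii\tau_l)=F^j(Z_l)$, where $F^j$ is a non-zero real polynomial. The zero set of $F^j$ is a finite union of submanifolds of positive codimension. Hence
\[
\{(x,\xi):\theta^j(x,\ii\tau_l)=0\text{ for }l=1,\dots,d+1\}
\]
is a finite union of submanifolds of codimension at least $d+1$. Since $V$ has dimension $d$, the projection of this set on the variable $\xi$ is Lebesgue null. The vector $\xi$ has a density, so almost surely $\theta^j(x,\cdot)\not\equiv0$ for all $x\in V$. Countably many such sets $V$ cover the non-central points.

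If $x_0$ is central, Lemma~\ref{lem:indep} with $k=0$ gives $\tau>0$ such that $J_{x_0,\tau}$ is onto. The same argument, with $x=x_0$ fixed and a single frequency, shows that $\theta^j(x_0,\ii\tau)\ne0$ almost surely. Lemma~\ref{lem:central} completes the proof.
\end{proof}

\subsection{Maxwell's equations}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $U_1$ be the rectangle in (T5), let $U=\frac34U_1$ and $I=[0,M]$. Set $g=\prod_j\theta^j$. By (T5), $g$ is holomorphic in $\om\in U_1$, and the derivatives of $(E^i_\om,H^i_\om)$ up to order $\kappa$ are bounded in the algebra $W^{1,p}(\Omega)$. Hence $g(\cdot,\om)$ is bounded in $W^{1,p}(\Omega)$. By Lemma~\ref{lem:sob}, the family $\{g(x,\cdot)|_U\}$ has dimension $3$. We have $|g(x,0)|\ge C_0^r$ in $\Omega'$, and \eqref{eq:incl} holds because the $\theta^j$ are bounded. Proposition~\ref{prop:key} now gives the result, as in the proof of Theorem~\ref{thm:main}.
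\end{proof}

\section{Applications to hybrid imaging inverse problems}\label{sec:app}

We return to the three modalities of \cite[Section 4]{A15}, where the reconstruction procedures are described.

\emph{Microwave imaging by ultrasound deformation.} Take a convex planar domain, a H\"older continuous $a$ and a bounded $\eps$. By Corollary~\ref{cor:det}, the boundary values $1,x_1,x_2$ at three random frequencies provide the required constraints in $\Omega'\Subset\Omega$. This is the number of frequencies suggested by the simulations in \cite{A13}. In three dimensions, for smooth coefficients, Theorem~\ref{thm:rand} provides the constraints with four frequencies and with no smallness assumption on $a$.

\emph{Quantitative thermo-acoustic tomography.} Here $a=\eps=1$, and \eqref{eq:zero} holds for $1,x_1,\dots,x_d$ with $C_0=1$. For any bounded $\sigma\ge0$, almost any $d+1$ frequencies therefore give a $(\zeta_{\det},C)$-complete set in the whole of $\Omega$, for some $C>0$.

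\emph{Magnetic resonance electrical impedance tomography.} The constraint is $\det[E^1\ E^2\ E^3]\ne0$. If $\sigma$ is close to a constant in $W^{1,p}$, it holds at $\om=0$ for the boundary values $\mathbf e_1,\mathbf e_2,\mathbf e_3$ \cite{A15M}. By Theorem~\ref{thm:max}, almost any four frequencies suffice.

\section{Conclusions}\label{sec:concl}

For the determinant constraints, the optimal number of frequencies is $d+1$, and the coefficients need only the regularity assumed in \cite{A15}. In three dimensions, the assumption at $\om=0$ cannot be removed for fixed boundary values, while it can be removed for random ones.

Three questions are not settled here. First, for pointwise constraints outside cases (a) and (b) with $\alpha\le d/(d+1)$, we prove only that $n>d/\alpha$ frequencies suffice. This concerns, for example, the constraint $u\ne0$ in three dimensions when $a$ is merely bounded. Second, Theorem~\ref{thm:rand} is proved only for smooth coefficients. Third, the coefficient $a$ in Theorem~\ref{thm:neg} is anisotropic, and we do not know whether a fixed finite family of boundary values can work for all scalar $a$.

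\appendix
\section{Some basic tools}\label{sec:tools}

\noindent\textbf{(T1) Regularised determinants} \cite[\S XI.6]{DS}. Let $T_\om$ be an entire family of Hilbert--Schmidt operators. The function $\det_2(I-T_\om)$ is entire. It equals $1$ where $T_\om=0$, and it vanishes exactly where $I-T_\om$ is not invertible. Moreover,
\[
|{\det}_2(I-T)|\le e^{\|T\|_{HS}^2/2},\qquad\|{\det}_2(I-T)\,(I-T)^{-1}\|\le e^{(1+\|T\|_{HS}^2)/2}.
\]

\smallskip\noindent\textbf{(T2) Equations in divergence form} \cite[Chapters 6 and 8]{GT}, \cite{Mey}. Assume \eqref{eq:ell} and \eqref{eq:reg}. A weak solution $v$ of \eqref{eq:H} with $|\om|\le4M$ and boundary value $\psi$ satisfies
\[
\|v\|_{C^{\kappa,\alpha}}\le C(\|v\|_{L^2}+\|\psi\|_{C^{\kappa,\alpha}}+\|\psi\|_{H^1}).
\]
There is $p>2$, depending only on $\Omega$ and $\Lambda$, such that $\|v\|_{W^{1,p}}\le C(\|v\|_{L^\infty}+\|\psi\|_{C^{0,1}})$. On compact subsets of $\Omega$ the last estimate holds without the term in $\psi$. If $a\in C^{0,\alpha'}(\cO)$ and $z\in H^1_0(\Omega)$ solves $\dv(a\nabla z)=\dv F$, then $\|z\|_{C^{1,\alpha'}}\le C\|F\|_{C^{0,\alpha'}}$.

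\smallskip\noindent\textbf{(T3) Equations in non-divergence form} \cite[Theorems 9.11, 9.13 and 9.15]{GT}. Let $\tilde a\in C(\cO)$ be uniformly elliptic, $B\in L^\infty$, $h\in L^4$ and $\ph\in W^{2,4}$. The problem $\tilde a:\nabla^2z+B\cdot\nabla z=h$ in $\Omega$, $z=\ph$ on $\bo$, has a unique solution $z\in W^{2,4}(\Omega)$, and
\[
\|z\|_{W^{2,4}}\le C(\|z\|_{L^4}+\|h\|_{L^4}+\|\ph\|_{W^{2,4}}).
\]
The constant depends only on $\Omega$, on $\|B\|_\infty$, and on the ellipticity constants and the modulus of continuity of $\tilde a$.

\smallskip\noindent\textbf{(T4) Unique continuation for waves} \cite{Tat}; see also \cite{KKL,LL}. Let $a,\eps,\sigma$ be smooth and independent of $t$, and let $\Gamma\subseteq\bo$ be open. Let $w$ be a smooth solution of $\eps\,\partial_t^2w+\sigma\,\partial_tw-\dv(a\nabla w)=0$ in $(T_1,T_2)\times(\cO\setminus\{x\})$, with zero Cauchy data on $(T_1,T_2)\times\Gamma$. Then $w(t,y)=0$ whenever $y\ne x$ and
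\[
T_1+\varrho(y,\Gamma)<t<T_2-\varrho(y,\Gamma).
\]
This is the global form of Tataru's theorem, applied in $\cO$ with a small ball around $x$ removed. Since $d\ge2$, the corresponding distances tend to $\varrho$ as the ball shrinks.

\smallskip\noindent\textbf{(T5) Maxwell's equations.} There is $\eta>0$, depending only on the a priori data, such that \eqref{eq:M} is well posed for $\om$ in $U_1=\{|\operatorname{Re}\om|<2M,\ |\operatorname{Im}\om|<\eta\}$. The map $\om\mapsto(E^i_\om,H^i_\om)\in C^\kappa(\cO)$ is holomorphic and bounded a priori on $U_1$ \cite[\S3.4 and Appendix A.2]{A15}. The fields are also bounded a priori in $W^{\kappa+1,p}(\Omega)$, by the $W^{\kappa+1,p}$ regularity theorem for Maxwell's equations with coefficients in $W^{\kappa+1,p}$, $p>3$ \cite{AC14}. This bound is uniform near $\om=0$. Indeed, $\curl E^i_\om$ and $\curl H^i_\om$ are bounded in $C^\kappa$, the fields $(\sigma-\ii\om\eps)E^i_\om$ and $\mu H^i_\om$ are divergence free, and the matrices $\sigma-\ii\om\eps$ and $\mu$ are uniformly elliptic for small $\eta$.

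\end{document}
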